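\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\vt}{\vartheta}
\begin{document}
\title{Absence of blow-up in the two-dimensional cross-diffusion model\\
for urban crime propagation with linear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux problem for the urban crime model of Short et al.,
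\[
 \left\{\begin{array}{l}
 u_t=D\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\\[1mm]
 v_t=\Delta v+uv-v+B_2(x,t),
 \end{array}\right.
\]
in a smoothly bounded convex planar domain. For all $D>0$ and $\chi>0$, and for initial data of any size and without
symmetry, we prove that the classical solution is global. If $B_1$ and $B_2$ are bounded and
$\liminf_{t\to\infty}\io B_2>0$, then the solution is bounded, and eventually so by a constant independent of the initial data.
This covers the value $\chi=2$ of the original model. It also shows that the blow-up which simulations had suggested for large
$\chi$ does not occur.
\end{abstract}

\section{Introduction}
Short et al.~\cite{short} describe residential burglary by a density $u$ of offenders and an attractiveness field $v$.
Offenders diffuse and drift up the gradient of $\ln v$. Burglaries occur at the rate $uv$; each removes an offender
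and makes its site more attractive. With given sources $B_1$ and $B_2$, this leads to
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=D\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t), \quad & x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v+uv-v+B_2(x,t), & x\in\Omega,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega.
 \end{array}\right.
\end{equation}
The derivation gives $\chi=2D$, and the application requires $\Omega\subset\R^2$. The model was designed to produce
hotspots, and a basic question is whether these can collapse to singularities.

Local solvability goes back to \cite{rb}. For $D=1$, global classical solutions are known in one dimension (\cite{rw1}),
for $\chi<\frac2n$ in dimension $n\ge2$ (\cite{freitag}), and for small data (\cite{taowin}, \cite{akl}).
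For large planar data and arbitrary $\chi$, radial renormalized solutions were constructed in \cite{win}.
Other results modify the system, by logistic damping (\cite{heihoff}, \cite{le}, \cite{lixiang}) or by stronger diffusion.
In particular, Rodr\'{\i}guez and Winkler \cite{rw} obtained bounded weak solutions in convex planar domains when $\Delta u$ is
replaced by $\nabla\cdot(u^{m-1}\nabla u)$ with $m>\frac32$. On the basis of simulations they conjectured that
for $m=1$ and large $\chi$ solutions may blow up. For $n\ge3$, arbitrarily large densities do arise in a singular limit (\cite{fh}).

\medskip\noindent
{\bf Main results: Linear diffusion prevents blow-up.}\quad
We show that in the setting of the theorems in \cite{rw}, no modification of the model is needed.

\begin{theo}\label{t1}
Let $\Omega\subset\R^2$ be a bounded convex domain with smooth boundary, let $D>0$ and $\chi>0$, and let
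$B_1,B_2\in C^1(\bom\times[0,\infty))$ be nonnegative. Then for all $u_0,v_0\in W^{1,\infty}(\Omega)$ with $u_0\ge0$ and
$v_0>0$ in $\bom$, the problem (\ref{0}) has a global classical solution with $u\ge0$ and $v>0$, unique in the class
\[
 u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\qquad
 v\in\bigcap_{q>2}C^0([0,\infty);W^{1,q}(\Omega))\cap C^{2,1}(\bom\times(0,\infty)).
\]
\end{theo}

\begin{theo}\label{t2}
Assume in addition that $B_1$ and $B_2$ are bounded and that $\liminf_{t\to\infty}\io B_2(\cdot,t)>0$. Then for each $q>2$,
the function
\[
 t\mapsto\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}
\]
is bounded on $(0,\infty)$, and its upper limit as $t\to\infty$ is bounded by a constant independent of $(u_0,v_0)$.
\end{theo}

Our bounds are very large, and so do not conflict with the tall peaks observed in \cite{rw}.

The proof does not use an energy functional. Its idea is that a collapsing aggregate must leave a fixed amount of mass
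behind at many different scales, which the mass bound forbids. Without symmetry the difficulty is that an aggregate
might travel much faster than diffusion, and might return to collect what it has left. We therefore distinguish
{\em echoes}, where the aggregate meets an attractant field that is already present, from {\em pulses}, which it leaves behind.
Sections \ref{s7} and \ref{s8} show that an echo or pulse which retains too little mass contains a smaller one with the same
defect. For a smooth solution this cannot go on forever.

Several ingredients have precedents. Supersolution properties of $u^pv^q$ for small $p,q>0$ were exploited in
\cite{lw} and \cite{rw1}; we combine them with the method of Moser and Bombieri--Giusti (\cite{moser}, \cite{bg}).
Our selections of nearly maximal points are variants of the doubling argument in \cite{pqs}, and Lemma \ref{jump} is a
capacity estimate of Frostman type.

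\section{Reformulation and basic conventions}
Both theorems will follow from an estimate in which absorption is discarded.

\begin{theo}\label{t3}
Let $M\ge1$ and $T\in(0,1]$. Suppose that $U,V\in C^0(\bom\times[0,T])\cap C^{2,1}(\bom\times(0,T])$ are positive and satisfy
homogeneous Neumann conditions as well as
\begin{equation}\label{sys}
 \begin{array}{c}
 U_t=D\Delta U-\chi\nabla\cdot(U\nabla\ln V)+b,\qquad V_t=\Delta V+fV,\\[1mm]
 0\le b\le M,\qquad 0\le f\le U+M,\qquad V\ge1,\qquad \io(U+V)\le M.
 \end{array}
\end{equation}
Then $U(x,t)\le C(\Omega,D,\chi,M)\,e^{1/t}$ in $\bom\times(0,T]$.
\end{theo}

From now on $(U,V)$ is as in this theorem, and $w:=\ln V$. Constants $c,C>0$ depend only on $\Omega,D,\chi$.

\medskip\noindent{\bf Notation.}
Let $\B(x,r):=\{y\in\bom:|y-x|\le r\}$ and $\B_r:=\B(0,r)$. For $z=(x_z,t_z)$ let $Q(z,r)$ be the part of
$\B(x_z,r)\times[t_z-r^2,t_z+r^2]$ where $t\le T$, and $Q^-(z,r)$ the part where $t\le t_z$. Put
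\begin{align*}
 W(z,r)&:=\ln\max\Big\{\int_{\B(x_z,r)}V(\cdot,t)\ :\ |t-t_z|\le r^2,\ t\le T\Big\},\\
 \Pa(z,\alpha;\vt_1,\vt_2)&:=\big\{(x,t):\ |x-x_z|\le\alpha\sqrt{t-t_z},\ \vt_1\le t-t_z\le\vt_2\big\}.
\end{align*}
To {\em normalize $(z,s,\Lambda)$} means to pass to $s^2U$ and $s^2e^{-\Lambda}V$ as functions of
$(\frac{x-x_z}s,\frac{t-t_z}{s^2})$. This preserves the equations and all masses of $U$, lowers $W$ by $\Lambda$, and gives
$b\le Ms^4$ and $f\le U+Ms^2$. All cylinders used will be small in the original variables and lie in $\{t\ge\frac T2\}$.
Hence the Sobolev and Poincar\'e inequalities and the local estimates for linear parabolic equations up to the
boundary (\cite{lieb}) hold with uniform constants. There are also cut-off functions with the usual bounds and vanishing normal
derivative.

\medskip\noindent{\bf Parameters.}
We use a parameter $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(\Omega,D,\chi,M)$ is large, and write
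\[
 J:=\lambda^2,\qquad H:=\lambda^{10},\qquad \ell:=\lambda^{100},\qquad \omega:=e^\lambda .
\]
The symbol $o(\cdot)$ refers to $\lambda\to\infty$. Statements involving $\lambda$ are only used at original scales
$s\le e^{-5\ell}$, where the terms $Ms^2$ and $Ms^4$ are negligible.

\medskip\noindent{\bf Particles.}
A {\em particle} is a path $X$ of the normally reflected diffusion (\cite{ls}) associated with
$\Lo:=\partial_t+D\Delta+\chi\nabla w\cdot\nabla$. By convexity, reflection never increases the distance from a point of $\bom$.
The function $U$ is the density of a population of particles, new ones being born at the rate $b$.
Suppose that $t_1\le\dots\le t_n\le t'$ and that, with probability at least $\theta$, a particle started in a set $E_i$ at time $t_i$
avoids $E_j\times\{t_j\}$ for all $j>i$ and lies in $E$ at time $t'$. These events are disjoint, so that
\begin{equation}\label{add}
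 \theta\sum_{i=1}^n\int_{E_i}U(\cdot,t_i)\le\int_EU(\cdot,t').
\end{equation}

\section{Local estimates for $V$, and mass near large values of $U$}
Since $\Omega$ is convex, its Neumann heat kernel $k$ and positive solutions $y$ of the Neumann heat equation satisfy
\begin{equation}\label{gauss}
 \frac ct e^{-\frac{|x-x'|^2}{3t}}\le k_t(x,x')\le\frac Ct e^{-\frac{|x-x'|^2}{5t}},\qquad
 \Delta\ln y\ge-\frac1t,\qquad t|\nabla\ln y|^2\le\ln\frac{\sup y(\cdot,0)}y
\end{equation}
for $0<t\le1$. The first two statements are due to Li and Yau \cite{ly}. The third is Hamilton's estimate \cite{ham}, whose
proof by the maximum principle applies because $\partial_\nu|\nabla y|^2\le0$. It implies
$|\nabla k_t|\le Ct^{-3/2}e^{-|x-x'|^2/6t}$. By comparison, and by testing with a cut-off function, we get
\begin{gather}
 V(x,t)\ge\frac c{t-t_z}\exp\Big(W(z,r)-\frac{|x-x_z|^2}{t-t_z}\Big)\qquad\mbox{if } t-t_z\ge4r^2,\label{low}\\
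 \iint_{Q(z,r/2)}fV\le Ce^{W(z,r)}.\label{src}
\end{gather}

\begin{lem}\label{dec}
Let $R$ be large. Let $y\ge0$ be a supersolution of the Neumann heat equation such that $\int_{\B_R}y\le1$ for $t\in[0,1]$ and
$y_t-\Delta y\le\kappa y+S$ in $\B_R\times(0,1)$, where $\kappa\ge0$ and $S\ge0$. Let $\zeta$ be a cut-off function for $\B_{R/2}$ in $\B_R$, and
$\hat y:=e^{t\Delta}(\zeta y(\cdot,0))$.
\begin{itemize}
\item[i)] In $\B_{R/4}\times(0,1]$ we have
 $\hat y\le y\le e^\kappa\big(\hat y+\int_0^te^{(t-s)\Delta}(\zeta S)\,ds+Ce^{-cR^2}\big)$.
\item[ii)] If $h\ge1$ and $\gamma^2:=\frac1t(h+\ln\frac1t)$, then $\ln(\hat y+e^{-h})$ has gradient at most $C\gamma$ at time $t$, and
 oscillation at most $C$ on each set $\B(x,\frac1\gamma)\times[t,t+\frac1{\gamma^2}]$.
\item[iii)] If $S=0$, $\kappa\le16$ and $y_1:=y(0,1)\ge e^{-h}$ with $R\le h\le R^{3/2}$, then $|\nabla y|\le C\sqrt h\,y_1$ and
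 $|y-y_1|\le\frac14y_1$ in $Q^-((0,1),c/\sqrt h)$.
\end{itemize}
\end{lem}
\proof
For i), apply Duhamel's formula to $\zeta e^{-\kappa t}y$. The terms $y\Delta\zeta-2\nabla\cdot(y\nabla\zeta)$ are supported at
distance at least $\frac R4$. For ii), apply Hamilton's estimate to $\hat y+e^{-h}$ from time $\frac t2$ on, when $\hat y\le\frac Ct$.
The oscillation in time is then controlled by the kernel bounds. In iii), parts i) and ii) show that $y$ is comparable to $y_1$ in
$Q^-((0,1),h^{-1/2})$, so that local gradient and H\"older estimates apply.
\qed

Large values of $U$ force mass to be present nearby, even if no bound for the drift is known.

\begin{lem}\label{mass}
Let $R$ be large, $h\ge R$ and $Mr^2\le1$, and suppose that $W(z,r)\le\ln(r^2V(z))+h$. Let $m$ be the maximum of
$\int_{\B(x_z,r)}U$ over the time interval $[t_z-r^2,t_z]$.
\begin{itemize}
\item[i)] If $r^2U(z)\ge CR^2e^{h/R}$, then $m\ge cR^{-2}$.
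\item[ii)] If $h=R$, then $m\ge cR^{-3}\min\{1,r^2U(z)\}-CMr^4$.
\end{itemize}
\end{lem}
\proof
Normalize so that $z=0$, $r=1$ and $V(0)=1$. Put
\[
 F:=\big(U+1+R^{-2}|\nabla w|^2\big)V^{1/R},\qquad \delta:=1-\max\{|x|,\sqrt{-t}\},
\]
and let $z'$ maximize $\delta^4F$ over $Q^-(0,1)$. Write $\delta':=\delta(z')$, $V':=V(z')$ and $F(z')=n^2V'^{1/R}$. In
$Q^-(z',\frac{\delta'}2)$ we have $F\le16F(z')$, and therefore
\begin{equation}\label{m1}
 |\nabla(V/V')^{1/2R}|\le2n,\qquad fV\le16n^2(V+V').
\end{equation}

Suppose that $n\delta'>4R$, and rescale around $z'$ to the unit length $\frac1n$. By (\ref{m1}), $V/V'\le(1+4R)^{2R}$ in $\B_{2R}$ at
the final time. As $V$ is a supersolution, $y:=V/V'+1$ has integral at most $e^{3R\ln R}$ over $\B_R$ during the preceding unit of time.
Lemma \ref{dec} iii) shows, in the former variables, that $|\nabla w|\le Cn\sqrt{R\ln R}$ in $Q^-(z',\frac1{Rn})$.
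Hence $U(z')\ge\frac{n^2}2$, and the local maximum estimate for $U$ in this cylinder gives $m\ge cR^{-2}$.

If $n\delta'\le4R$, then (\ref{m1}) gives $V\ge cV'$ on a ball of radius $c\delta'R^{-2}$. Thus $V'\le Ce^hR^4\delta'^{-2}$ and
$\delta^4F\le CR^2e^{h/R}$, which is excluded in i). In ii) it yields $fV\le CR^2(V+1)$ in $Q^-(0,\frac12)$.
Lemma \ref{dec} iii), applied to $V+1$ with unit length $\frac cR$, gives $|\nabla w|\le CR^{3/2}$ in $Q^-(0,cR^{-3/2})$.
The local maximum estimate completes the proof.
\qed

\section{A weak Harnack inequality for $UV^\sigma$}
Let $\sigma:=1+\frac{\chi^2}{2D}$, $\Gamma:=\ln U+\sigma w$ and $F:=D\nabla\ln U+(\sigma-\chi)\nabla w$. Then $F\cdot\nu=0$ and
$\Gamma_t=\nabla\cdot F+\Q$, where
\[
 \Q=D|\nabla\ln U|^2-\chi\nabla\ln U\cdot\nabla w+\sigma|\nabla w|^2+\frac bU+\sigma f\ge c\big(|F|^2+|\nabla\Gamma|^2\big).
\]
Fix $p\in(0,\frac1{1+\sigma})$ so small that $p|F\cdot\nabla\Gamma|\le\frac12\Q$. Whenever $|\Psi''|\le p\Psi'$, we obtain
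\begin{equation}\label{psi}
 \tfrac12\Psi'(\Gamma)\Q\le\partial_t\Psi(\Gamma)-\nabla\cdot(\Psi'(\Gamma)F)\le\tfrac32\Psi'(\Gamma)\Q .
\end{equation}
We put $g:=(UV^\sigma)^p$ and note that by H\"older's inequality,
\begin{equation}\label{G}
 G(x,t,r):=\Big(\frac1{r^2}\int_{\B(x,r)}g(\cdot,t)\Big)^{1/p}
 \le Cr^{-2-2\sigma}\int_{\B(x,r)}U(\cdot,t)\cdot\Big(\int_{\B(x,r)}V(\cdot,t)\Big)^\sigma .
\end{equation}

\begin{lem}\label{wh}
With $I:=[t-4r^2,t-\frac{r^2}4]$, we have
\[
 \sup_I\int_{\B(x,4r)}g+\int_I\int_{\B(x,4r)}g\Q\le C\int_{\B(x,r)}g(\cdot,t).
\]
\end{lem}
\proof
We may take $(x,t)=0$, $r=1$ and $\int_{\B_1}g(\cdot,0)=1$. For large $k$ let $\Psi(\Gamma):=-\ln(1+e^{k-p\Gamma})$, and let $y(t)$
be its mean with respect to the weight $(81-|x|^2)_+^2$. Then $y(0)\le-ck$, while $\Psi\ge-1$ where $g>e^k$.
By (\ref{psi}) and the weighted Poincar\'e inequality, $\tilde y:=y+Ct$ is nondecreasing and satisfies
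$\tilde y'\ge c\tilde y^2|\{g>e^k\}\cap\B_8|$ on $(-8,0)$. Writing $Q_a:=\B_a\times(-8,\frac{a-8}{20})$, we infer that
\begin{equation}\label{w1}
 |\{\ln g>k\}\cap Q_8|\le C/k\qquad\mbox{for all }k>0 .
\end{equation}
Next take $\Psi(\Gamma)=g^\theta$ with $\theta\in(0,1]$, and test (\ref{psi}) with $\zeta^2$, where $\zeta$ vanishes at the final time. This gives
\begin{equation}\label{w2}
 \sup_t\int\zeta^2g^\theta+\theta\iint\zeta^2g^\theta\Q\le C\iint\big(|\nabla\zeta|^2+|\zeta_t|\big)g^\theta .
\end{equation}
Since $|\nabla g^{\theta/2}|^2\le C\theta^2g^\theta\Q$, Moser's iteration yields
\begin{equation}\label{w3}
 \|g\|_{L^1(Q_{a'})}\le\big(C(a-a')^{-C}\big)^{\frac1\theta-1}\|g\|_{L^\theta(Q_a)}
 \qquad\mbox{for }6\le a'<a\le8\mbox{ and }\theta\le\tfrac12 .
\end{equation}
The Bombieri--Giusti lemma (\cite[Lemma 2.2.6]{sc}) states that (\ref{w1}) and (\ref{w3}) imply $\|g\|_{L^1(Q_6)}\le C$.
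Now use (\ref{w2}) with $\theta=1$.
\qed

\begin{lem}\label{har}
Let $a\ge1$, let $I$ be an interval, and let $\vt:=t'-\sup I>0$. Suppose that $r,r'$ and $\sqrt{|I|}$ lie in
$[e^{-a}\sqrt\vt,\sqrt{a\vt}]$ and that $|x-x'|\le\sqrt{a\vt}$. Then
\[
 \sup_{t\in I}G(x,t,r)+\bigg\{\frac1{|I|}\int_I\Big(\frac1{r^2}\int_{\B(x,r)}UV^\sigma\Big)^pdt\bigg\}^{1/p}\le e^{Ca}G(x',t',r').
\]
\end{lem}
\proof
We apply Lemma \ref{wh} along a chain of at most $Ca$ balls, going backward in time. We first change the radius to
$c\sqrt{\vt/a}$, then move the center to any given point of $\B(x,r)$ within the time $\frac\vt2$, and then go back to any given
time in $I$. After a covering, this bounds $\int g$ and $\iint g\Q$. The second term is then controlled by the embedding
$W^{1,2}\hookrightarrow L^{2/p}$, applied to $\sqrt g$.
\qed

\begin{lem}\label{pot}
Let $r_k:=2^ks$, $y_k:=r_k^{-4}\iint_{Q^-(z,r_k)}g$ and $d_k:=r_k^{-2}\iint_{Q^-(z,r_k)}g\Q$. Then
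$y_0\le Cy_n+Cn\sum_{k=1}^nd_k$ for $n\ge1$.
\end{lem}
\proof
Let $\bar y_k$ be the mean of $g$ over $Q^-(z,r_k)$. We have $|\nabla g|+g|F|\le Cg\sqrt\Q$. The Poincar\'e inequality in $L^1$ controls the
variation of $g$ in space, and (\ref{psi}), tested with a cut-off function, controls that of its spatial means in time.
Thus $\bar y_{k-1}\le\bar y_k+C\sqrt{\bar y_kd_k}+Cd_k$, so that $\sqrt{\bar y_{k-1}}\le\sqrt{\bar y_k}+C\sqrt{d_k}$. Sum over $k$.
\qed

\section{Confinement of particles}
Lemma \ref{har} loses a constant factor per scale. The next lemma loses almost nothing. It says that particles stay behind
if all later concentrations of $U$ occur far away or at low values of $V$.

Put $A:=\frac1{8(1+\chi)}$ and $c_0:=\frac A{40}$. We work in normalized variables. Given $\rho\in[e^{-H},e^{-J}]$,
$\tau\in[\sqrt\rho,\frac12]$, $h\ge\ln\frac1\rho$ and $d\ge0$, let
\[
 \psi(x,t):=A\,\frac{|x|^2+d^2}t,\qquad Z(z):=\psi(z)-W(z,\rho).
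\]
A {\em barrier} is a Lipschitz function $\beta$ on $[\tau,1]$ with $\sqrt\lambda\,h\le\beta\le\omega$ and $0\le-t\beta'\le c_0\beta$.
For a barrier $\beta$ and a closed set $\Sigma\subset\B_\omega\times[\tau,1]$ we consider the following conditions.
\begin{itemize}
\item[(A1)] $\int_{\B_{2\omega}}V\le1$ for $t\in[0,2]$, and $V\ge e^{-h-\psi/A}$ in $\B_\omega\times[\tau,1]$.
\item[(A2)] $U\le e^{-\ell/2}$ at all points of $(\B_\omega\times[\tau,1])\setminus\Sigma$ at which $\psi\ge\frac A{32}\beta$.
\item[(A3)] $Z\ge\beta$ on $\Sigma$.
\end{itemize}
Observe that (A1) implies
\begin{equation}\label{Z}
 \psi\le Z\le\tfrac2A\psi+4h\qquad\mbox{in }\B_\omega\times[\tau,1].
\end{equation}

\begin{lem}\label{conf}
Assume (A1)--(A3), and let $\tau+\rho\le t_z\le1-\rho$ and $Z(z)\le\beta(t_z)$. Then a particle started in $\B(x_z,\rho)$ at time $t_z$
leaves $\{\psi\le\beta\}$ by time $1$ with probability at most
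\[
 \rho^{-C}\big(e^{c(Z(z)-\beta(t_z))}+e^{-c\beta(1)}\big).
\]
In particular, this probability is at most $e^{-c\beta(1)}$ if $\psi(z)\le\frac A8\beta(t_z)$.
\end{lem}
\proof
{\em Step 1.} Let $t_{-1}=t_0:=\tau$ and $t_{k+1}:=t_k(1+\lambda/\beta(t_k))$. With a cut-off function $\zeta$ for $\B_{\omega/2}$ in
$\B_\omega$, put $\hat V:=e^{(t-t_{k-1})\Delta}(\zeta V(\cdot,t_{k-1}))$ for $t\in[t_k,t_{k+1})$. For $t\ge\tau+\rho$ the time lag satisfies
\begin{equation}\label{lag}
 \rho\le\min\Big\{t-\tau,\frac{\lambda t}{2\beta}\Big\}\le t-t_{k-1}\le\frac{3\lambda t}\beta .
\end{equation}
By Lemma \ref{dec} ii), $\hat V$ varies by a bounded factor on cylinders of radius $3\rho$ wherever $\hat V\ge e^{-2\omega}$.
We claim that where $\frac A{16}\beta\le\psi\le2\beta$,
\begin{equation}\label{cmp}
 0\le V-\hat V\le\rho^3\hat V+\rho^{-C}e^{\psi-\beta}.
\end{equation}
This is meant pointwise at points $z'$ with $Q(z',\rho)\cap\Sigma=\emptyset$, and in the mean over balls of radius $\rho$ in general.

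To see this, use Lemma \ref{dec} i) with $\kappa=2e^{-\ell/2}$ and with $S$ the restriction of $fV$ to
$\Sigma\cup\{\psi<\frac A{32}\beta\}$. The second set has distance at least $c\sqrt{\beta t}$, so by (\ref{lag}) it contributes at most
$\rho^{-C}e^{-c\beta^2/\lambda}$. Cover the relevant part of $\Sigma$ by at most $\rho^{-5}$ cylinders $Q(z_i,\frac\rho2)$ with $z_i\in\Sigma$.
By (\ref{src}) and (A3), each carries a source of at most $Ce^{(\psi-\beta)(z_i)}$. By (\ref{lag}) and Young's inequality,
\[
 (\psi-\beta)(z_i)-\frac{c\beta|x-x_{z_i}|^2}{\lambda t}\le(\psi-\beta)(x,t)+C\lambda ,
\]
and so the Gaussian upper bound gives (\ref{cmp}).

{\em Step 2.} With a large constant $C_1$, let
\[
 Y:=\psi-\beta-\ln\hat V-(1+D)\ln(t-\tau),\qquad \mathcal G:=\{t\ge\tau+\rho,\ Y<C_1\ln\rho\}.
\]
As $\hat V\le C/\rho$, we have $\mathcal G\subset\{\psi\le\beta\}$. By (A1), $\ln\hat V\ge-2h-\frac2A\psi$ there, and thus $Y\le-\frac\beta2$ in the core
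$\{\psi\le\frac A8\beta\}$.

Consider a point of $\mathcal G$ outside the core. No point of $\Sigma$ lies within parabolic distance $2\rho$ of it, because
$V\ge\hat V$ would contradict (A3). So (\ref{cmp}) and the local gradient estimate for $V-\hat V$ show that $q:=\nabla\ln\hat V$ satisfies
$|\nabla w-q|\le1$. The Li--Yau inequality now gives
\[
 \Lo\ln\hat V=(1+D)\Delta\ln\hat V+|q|^2+\chi\nabla w\cdot q\ge-\frac{1+D}{t-t_{k-1}}+(1+\chi)|q|^2-\chi|q| .
\]
Using $\psi_t=-\psi/t$, $|\nabla\psi|^2\le4A\psi/t$ and (\ref{lag}), we find that
\[
 \Lo Y+\frac12|\nabla Y|^2\le\frac1t\Big(-\frac\psi2+c_0\beta+\frac{C\beta}\lambda+C\Big)\le0 .
\]

{\em Step 3.} Let $\gamma:=\frac1{4D}$, $\eta:=e^{-\gamma\beta(1)/2}$ and $\Phi:=(e^{\gamma Y}-\eta)_+^2$. Then $\Phi$ vanishes in the core, and by Step 2,
\[
 \Lo\Phi\le2D\gamma^2\eta e^{\gamma Y}|\nabla Y|^2\le\rho^{-C}\eta\qquad\mbox{in }\mathcal G.
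\]
Reflection does not increase $\Phi$. At each of the at most $\omega^2$ times $t_k$, $\hat V$ decreases by at most $e^{-c\omega^2}$ in $\mathcal G$,
which is negligible. At the starting point, (\ref{cmp}) shows that $Y\le\max\{-\frac\beta2,Z(z)-\beta-C\ln\rho\}$, unless
$Z(z)-\beta\ge C\ln\rho$, in which case there is nothing to prove. Since $\Phi\ge\rho^C$ on exit from $\mathcal G$, It\^o's formula and optional
stopping give the bound. The last statement follows from (\ref{Z}).
\qed

When a threshold $\kappa>0$ has been specified, the points at which $U\ge\kappa$ are called {\em visits}. A set without visits
is called {\em free}. Unless stated otherwise, $\Sigma$ is the set of visits.

\begin{lem}\label{ret}
Let $\kappa s^2\le e^{-\ell/2}$, $J\le h\le H$ and $e^{-h/10}s\le r\le s/\omega$. Suppose that $W(z,2\omega s)\le W(z,\frac r3)+h$ and that
$\Pa(z,\frac12H^2;\frac12r^2,s^2)$ is free. Then with probability at least $\frac12$, a particle started in $\B(x_z,3Hr)$ at time $t_z+r^2$
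stays in this set and lies in $\B(x_z,\sqrt{\lambda h}\,s)$ at time $t_z+s^2$.
\end{lem}
\proof
Normalize $(z,s,W(z,2\omega s))$. Apply Lemma \ref{conf} with $\rho=e^{-h}$, $\tau=\frac{r^2}{2s^2}$, $d=0$, $2h$ in place of $h$, and
$\beta=\min\{A\lambda ht^{-c_0},H^3\}$. Here (A1) follows from (\ref{low}), and (A3) from $Z\ge\psi$.
\qed

\section{Pulses and echoes}
The attractant in a cylinder was either produced by a recent concentration of $U$, or has been there for a while.

\begin{lem}\label{alt}
Let $W(z,\omega^4r)\le W(z,r)+2\omega$ and $\rho\in[e^{-H},1]$. Then one of the following holds.
\begin{itemize}
\item[i)] Some $z'\in Q(z,\omega^3r)$ satisfies $r^2U(z')\ge e^{-\ell/2}$ and $W(z',\rho r)\ge W(z,r)+4\ln\rho-C\lambda$.
\item[ii)] We have $r^2V\ge ce^{W(z,r)}$ in $Q(z,\omega r)$, and
 \[ r^2\sup_{Q(z,r)}U\le C\int_{\B(x_z,4r)}U(\cdot,\min\{t_z+r^2,T\})+CMr^4 . \]
\end{itemize}
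\end{lem}
\proof
Normalize $(z,r,W(z,r))$ and suppose that i) fails. Let $S$ be the restriction of $fV$ to $\{U\ge e^{-\ell/2}\}\cap Q(0,\omega^3)$.
Covering this set by $\omega^{13}\rho^{-4}$ cylinders, we get $\iint S\le\frac1\omega$ from (\ref{src}).
Apply Lemma \ref{dec} with initial time $-\omega^4$, unit length $2\omega^2$ and $R=\frac\omega2$. The resulting $\hat V$ has mass comparable
to $1$ in $\B_1$ at some time in $[-1,1]$. By Lemma \ref{dec} ii) it is comparable to $1$ throughout $Q(0,\omega)$, so that $V\ge c$ there.

As i) fails, it follows that $U<e^{-\ell/2}$ in $Q(0,20)$. Hence $V\le C$ in $Q(0,10)$ and $|\nabla w|\le C$ in $Q(0,8)$.
Thus $\sup_{Q(0,1)}U$ is controlled by the largest mass in $\B_2$ between time $-4$ and the final time of $Q(0,1)$. A fixed fraction of that mass
lies in $\B_4$ at this final time.
\qed

\begin{defi}\label{cell}
Let $\kappa s^2\le e^{-\ell}$. A triple $(z,s,\Lambda)$ is called
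\begin{itemize}
\item a {\em pulse} if $W(z,\omega^3s)\le\Lambda\le W(z,e^{-3J}s)+H$ and $\B(x_z,H^2s)\times[t_z+\frac{s^2}2,t_z+s^2]$ is free.
 Its {\em window} is $Q(z,\omega^3s)$, and its {\em mass} is $\int_{\B(x_z,Hs)}U(\cdot,t_z+s^2)$;
\item an {\em echo} if $W(z,s)\le\Lambda$ and $s^2V\ge e^{\Lambda-H^7}$ in $Q(z,s)$.
 Its window is $Q(z,s)$, and its mass is $\int_{\B(x_z,s)}U(\cdot,t_z+s^2)$.
\end{itemize}
Both are called {\em cells}, with center $z$ and scale $s$. Their windows are required not to be truncated by $T$.
A cell for the threshold $\kappa=e^{-\ell}s^{-2}$ is {\em light} if
\[
 s\le e^{-10\ell},\qquad s^2U(z)\ge e^{-3\ell},
\]
and if its mass is at most $e^{-K\ell}$ in the case of a pulse, and at most $e^{-K\ell+H^8}$ in the case of an echo.
\end{defi}

The constant $K=K(\Omega,D,\chi)\ge10$ will be fixed in Lemma \ref{jump}. Our goal is to show that light cells do not exist.
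We first describe three ways of producing cells.

\begin{lem}\label{echo}
Let $(0,1,0)$ be a normalized pulse of mass $m$. Let $z\in\B_1\times[0,\frac14]$ and $W(z,r)\ge-H$ with $r\ge e^{-H}$. Then each visit in
$\Pa(z,H^3;8r^2,\frac12-t_z)$ is the center of an echo with scale in $[\frac r2,\frac12]$ and mass at most $e^{H^7}m$.
\end{lem}
\proof
Let $z'$ be the visit and $\vt:=t_{z'}-t_z$. By (\ref{low}), $\vt V\ge e^{-CH^6}$ in $Q(z',\frac12\sqrt\vt)$. So $(z',s,0)$ is an echo for all
$s\in[\frac14\sqrt\vt,\frac12\sqrt\vt]$. Since $G(0,1,1)\le Cm$, Lemma \ref{har} with $a=CH^6$ gives the mass bound for one such $s$.
\qed

We call $(z,s)$ a {\em peak of weight $m$} if
\[
 \Lambda:=W(z,\omega^3s)\le W(z,e^{-3J}s)+\lambda^3,
\]
and if there are $x',r'$ and $t'=t_z+\vt\le T$ such that
\[
 \omega^6s^2\le\vt\le e^{\lambda^3}\min\{s,r'\}^2,\qquad |x'-x_z|+r'\le\lambda\sqrt\vt,\qquad
 s^{2+2\sigma}e^{-\sigma\Lambda}G(x',t',r')\le m .
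\]

\begin{lem}\label{peak}
Let $(z,s)$ be a peak of weight $m$, and let $\kappa s^2\le e^{-\ell}$. Then either $(z,s,\Lambda)$ is a pulse of mass at most $e^{C\lambda^4}m$, or there is
an echo centered at a visit, with window in $Q(z,\omega^3s)$, scale in $[\frac s6,\omega s]$ and mass at most $e^{H^7}m$.
\end{lem}
\proof
Normalize $(z,s,\Lambda)$. If $\Pa(0,H^3;\frac12,4\omega^2)$ contains a visit, argue as in Lemma \ref{echo}, using $G(x',t',r')\le m$.
Otherwise $(0,1,0)$ is a pulse. By (\ref{low}) and Lemma \ref{har}, at some time $s_1^2\in[\omega^2,4\omega^2]$ the mass in
$\B_{2\lambda^2\omega}$ is at most $e^{C\lambda^4}m$. Apply Lemma \ref{ret} with $h=\lambda^3$ between the scales $1$ and $s_1$.
\qed

The third construction lowers a barrier until it just touches $\Sigma$.

\begin{lem}\label{touch}
Assume (A1) with $\rho=e^{-10J}$, $\tau\in[e^{-J},\frac18]$ and $h\ge H$, and let $\beta_1$ be a barrier. Suppose that $\psi\ge\lambda h$ on $\Sigma$, that
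$\psi\ge\beta_1$ on $\Sigma\cap\{t\ge\frac34\}$, and that $Z<\beta_1$ somewhere on $\Sigma\cap\{t\ge2\tau\}$. Suppose also that (A2) holds with
$\beta$ replaced by $\beta_1\min_\Sigma(Z/\beta_1)$.

Then there are $z_1=(x_1,t_1)\in\Sigma$ with $t_1\le\frac34$, and $t_2\in(t_1,\frac54t_1]$, with the following properties.
A particle started in $E:=\B(x_1,\rho)$ at time $t_2$ lies in $\{\psi\le\beta_1\}$ at time $1$ with probability at least $\frac12$, and
$(z_1,\sqrt\tau\,\omega^{-14})$ is a peak of weight $e^{C\lambda^3}\int_EU(\cdot,t_2)$.
\end{lem}
\proof
The function $\theta(\tau'):=\min_{\Sigma\cap\{t\ge\tau'\}}Z/\beta_1$ is nondecreasing on $[\tau,2\tau]$, with values in $(0,1)$. Hence there are
$\tau'$ and $\tau''=\tau'+\frac\tau{2\omega}$ in this interval with $\theta(\tau'')\le\theta(\tau')+\frac1\omega$. Let $z_1$ attain $\theta(\tau'')$; then
$t_1\le\frac34$. The barrier $\beta:=\max\{\theta(\tau')\beta_1,\sqrt\lambda h\}\le\beta_1$ satisfies (A2) and (A3) on $[\tau',1]$, and
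$0\le(Z-\beta)(z_1)\le1$. By (\ref{Z}), $\psi(z_1)\ge\frac A4\beta(t_1)$.

Let $W_1:=W(z_1,\rho)\ge-\omega$ and $r:=\sqrt\tau\,\omega^{-10}$. In $Q(z_1,\omega^3r)$, the function $\psi-\beta$ varies by at most $1$. So every point of this cylinder with
$U>e^{-\ell/2}$ lies in $\Sigma$ and has $W(\cdot,\rho)\le W_1+2$. Both alternatives of Lemma \ref{alt} therefore give
\begin{equation}\label{top}
 W(z_1,r)\le W_1+CJ .
\end{equation}
Along $\{x_1\}\times[t_1,\frac54t_1]$ we have $t\,\partial_t(\psi-\beta)\le(c_0-\frac A5)\beta(t_1)$, so $\psi-\beta$ decreases by at least $cH$.
Meanwhile $W(\cdot,\rho)\ge W_1-CJ$ for $t\ge t_1+4\rho^2$, by (\ref{low}). Hence there is $t_2\le\frac54t_1$ with $(Z-\beta)(x_1,t_2)=-\lambda^3$, and
Lemma \ref{conf} gives the statement on particles.

By (\ref{top}), $t_2-t_1\ge\frac{r^2}2$. Moreover $W((x_1,t_2),\rho)\le W_1+\lambda^3+1$. Together with (\ref{top}) and (\ref{G}), this
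shows that we have a peak of the stated weight, with $(x',t',r')=(x_1,t_2,\rho)$.
\qed

\section{Descent from a light echo}\label{s7}
This section is devoted to the proof of the following.

\begin{lem}\label{LA}
The window of a light echo contains the window of a light cell of at most half its scale.
\end{lem}

We normalize the echo to $(0,1,0)$, denote its mass by $m_0$, and assume that the assertion is false. Throughout the section visits refer to
$\kappa=e^{-\ell}$ in these units, even when we normalize again. All cells constructed will be centered at visits, with scales in
$[e^{-\ell},\frac12]$ and windows in $Q(0,\frac34)$. None of them can have mass below $e^{-H^8}m_0$.

Let $\mu:=e^{-6\ell}$ and $\rho_0:=e^{-\ell}$. As $V\ge e^{-H^7}$ and $\int V\le1$ in $Q(0,1)$, the following statements hold there for $r\ge\rho_0$.
\begin{itemize}
\item[(F1)] If $z$ is a visit or $z=0$, then $\B(x_z,\rho_0)$ has mass at least $\mu$ at some time in $[t_z-\rho_0^2,t_z]$.
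\item[(F2)] If $\B(x,\ell r)\times[t-r^2,t]$ is free, then $|\nabla w(x,t)|\le\ell/r$.
\item[(F3)] If $\B(x,a)$ has mass at least $\mu$ at time $t$, and $\B(x,a+\ell^2r)$ has mass at most $\frac\mu2$ at some time $t'\in[t,t+9r^2]$,
 then the annulus between these balls contains a visit at some time in $[t-r^2,t']$.
\end{itemize}
Indeed, (F1) follows from Lemma \ref{mass} ii) with $R=3\ell$, and (F2) from Lemma \ref{dec} iii). If (F3) failed, then by (F2) a particle
could cross the middle third of the annulus in the available time only with probability $e^{-c\ell^4}<\frac\mu{2M}$.

\subsection{Fast exits}
An aggregate which leaves a ball quickly leaves many peaks behind, and these must share the mass that remains.

\begin{lem}\label{exit}
Let $R\ge e^{-\ell/4}$ and $0<t'-t_0\le\ell^{-20}R^2$. Suppose that $\B(x_0,\frac R4)$ has mass at least $\mu$ at time $t_0$, that
$\B(x_0,R)\times[t'-10e^{-\ell},t']$ is free, and that $\B(x_0,R)$ has mass $m\le\frac\mu4$ at time $t'$. Assume that
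$Q((x_0,t_0),R+\omega^2\sqrt{t'-t_0})\subset Q(0,\frac34)$.

Then for some $r=2^ke^{-\ell/2}$ with $k\ge0$ there are at least $\ell^{-8}R/r$ peaks, centered at visits, of scale $\sqrt2\,\omega^{-14}r$ and weight
$e^{C\lambda^3}mr/R$. If $k>0$, then $r\le\ell^8(t'-t_0)/R$. In this case the centers lie in $\B(x_0,\frac R2+5\omega r)\times(t_0+r^2,t'-r^2)$, and their
times differ by at least $r^2$.
\end{lem}
\proof
Let $x_0=0$. For $a\in[\frac R4,R]$ let $t(a)$ be the last time in $[t_0,t']$ at which $\B_a$ has mass at least $\mu$; this is nondecreasing in $a$.
Among the numbers $2^ke^{-\ell/2}$, and for $a\le\frac R2$, let $r(a)$ be the smallest $r$ such that
\[
 t(a+\ell^5r')\le t(a)+r'^2\qquad\mbox{for all such numbers }r'\in[r,\ell^{-6}R].
\]
Then $r(a)\le2\ell^{-10}R$. By (F1), the set
\begin{equation}\label{free}
 \big\{t(a)+2r(a)^2\le t\le t',\ \ |x|\le a+\tfrac18\ell^5\sqrt{t-t(a)}\big\}
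\end{equation}
is free. As $r(a)$ takes at most $\ell$ values, there are at least $R/(8\ell^7r)$ radii $a_1<a_2<\dots$, separated by $\ell^6r$, with a common value $r$.

If $k>0$, minimality of $r$ gives $t(a_{i+1})>t(a_i)+\frac{r^2}4$, and hence the bound for $r$. We then keep only every hundredth radius, and omit
the first and last of those. In either case $t(a_i)+9r^2\le t'$; for $k=0$ this follows from (F3) and the assumed absence of visits.

Fix $a=a_i$. By (F2) and (\ref{free}), $|\nabla w|\le2\ell/\sqrt{t-t(a)}$ where $t\ge t(a)+4r^2$ and $|x|\le a+\ell^4\sqrt{t-t(a)}$.
So with probability at least $\frac12$, a particle started in $\B_{a+2\ell^2r}$ at time $t(a)+9r^2$ stays in
$\{|x|\le a+\ell^3\sqrt{t-t(a)}\}$ up to time $t'$, when it lies in $\B_R$. Thus the starting ball has mass at most $2m$.
By (F3) and (\ref{free}), there is a visit $z_i$ with
\[
 a\le|x_{z_i}|\le a+\ell^2r,\qquad -r^2\le t_{z_i}-t(a)\le2r^2 .
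\]
Let $E_i$ be the ball $\B(x_{z_i},\ell r)$ at time $t(a_i)+9r^2$. The particles just described avoid $E_j$ for $j>i$.
If $t(a_j)-t(a_i)\le3r^2$, this is due to the separation of the radii. Otherwise it holds because $z_j$ lies outside (\ref{free}).
By (\ref{add}), half of the $E_i$ have mass at most $\ell^8mr/R$.

For each of these, normalize $((x_{z_i},t(a_i)-7r^2),4r,0)$ and apply Lemma \ref{touch} with $\tau=\frac18$, $h=3\ell$, $Ad^2=\lambda h$ and
$\beta_1=\ell^{3/2}t^{-c_0}$. Its hypotheses hold by (\ref{free}) and because $Z(z_i)\le C\lambda\ell$. At time $1$, the set $\{\psi\le\beta_1\}$ lies in
$E_i$. This gives the peaks.
\qed

To keep track of such gains, we define a {\em step} from a cell of scale $s$ and mass $m$. It is a finite family of cells, with a
probability distribution $\pi$, whose windows lie in the given window and have disjoint time intervals. A member of scale $s'$ and mass $m'$ has
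{\em depth} $j:=\ln\frac s{s'}$. We say that it has {\em error} at most $\mathcal E$ if
\[
 \pi\le e^{-j+\mathcal E}\qquad\mbox{and}\qquad m'\le e^{-j+\mathcal E}m .
\]
Steps can be composed, and then depths and errors add up. We will arrange that the errors accumulated from the initial echo never exceed
$\frac\ell{10}$. Every cell of scale $s$ that we meet then has mass at most $e^{\ell/10}sm_0$. By our assumption,
\begin{equation}\label{floor}
 s\ge e^{-\ell/8}.
\end{equation}
In particular, the case $k=0$ of Lemma \ref{exit} does not occur.

\subsection{From pulses to echoes}
\begin{lem}\label{ff}
From each pulse there is a step with errors $o(\ell)$ which consists of echoes.
\end{lem}
\proof
We show that from a pulse $(z,s,\Lambda)$ there is a step of one of three types:
\begin{itemize}
\item[(a)] a single echo, with error at most $H^8$;
\item[(b)] a single pulse with $\Lambda'\le\Lambda-\frac H2$ and error at most $3\lambda^5$;
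\item[(c)] a family of depths $j\ge J$, in which pulses have $\Lambda'\le\Lambda$ and error at most $Cj/\lambda$, and echoes have error at most $H^8$.
\end{itemize}
We then iterate until only echoes are left. All values of $\Lambda$ lie in $[-3\ell,0]$, so type (b) occurs at most $6\ell/H$ times along a branch.
By (\ref{floor}) the iteration ends, with total error $O(\ell/\lambda)$.

Normalize the pulse to $(0,1,0)$, and let $m$ be its mass. Call a visit $z\in\B_1\times[0,\frac14]$ {\em $r$-high} if $W(z,r)\ge-H$. Let
$r\ge e^{-2\lambda^5}$. Unless Lemma \ref{echo} gives (a), the set $\Pa(z,H^3;8r^2,\frac12-t_z)$ is free for each $r$-high $z$.
By the definition of a pulse, so is $\Pa(z,\frac12H^2;8r^2,1-t_z)$. Lemma \ref{ret} now gives:
\begin{itemize}
\item[($*$)] If $z$ is $r$-high and $4r\le s'\le e^{-J}$, then with probability at least $\frac12$ a particle started in $\B(x_z,Hs')$ at time
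 $t_z+s'^2$ stays in the latter set and lies in $\B_H$ at time $1$.
\end{itemize}

Let $z$ be $e^{-3J}$-high, as is the origin, and let $s_1:=e^{-J}$. By ($*$), $\B(x_z,Hs_1)$ has mass at most $2m$ at time $t_z+s_1^2$.
In the variables which normalize $(z,s_1,0)$, (A1) holds with $\rho=e^{-10J}$, $\tau=\omega^{-2/c_0}$, $h=2H$ and $d=0$. Let
$\beta_1:=\min\{AH^2t^{-c_0},\omega\}$. There are two cases.
\begin{itemize}
\item[I.] Some visit with $t\ge2\tau$ has $Z<\beta_1$. Then Lemma \ref{touch} gives one peak, at a time in $[\tau,\frac34]$.
\item[II.] There is no such visit. Let $R:=\frac12\sqrt{\omega\tau}$. Since $\beta_1=\omega$ on $[2\tau,4\tau]$, (\ref{Z}) shows that $\B_R\times[2\tau,4\tau]$ is free.
 By Lemma \ref{conf}, $\B_R$ has mass at most $4m$ at time $4\tau$. So (F1) and Lemma \ref{exit} give many peaks, at times in $(0,4\tau)$.
\end{itemize}
Return to the units of the pulse. In both cases we have at least $\omega^{-C}s_1/s'$ peaks of a common scale $s'\le s_1$ and of weight
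$e^{C\lambda^3}ms'/s_1$. Their cylinders $Q(\cdot,\omega^3s')$ have disjoint time intervals within $(t_z,t_z+s_1^2)$, and their centers lie in $\B(x_z,\omega s_1)$.
Apply Lemma \ref{peak} to all of them.

If $s'\le e^{-\lambda^5}$, the resulting cells, with the uniform distribution, form a step of type (c). Suppose therefore that $s'>e^{-\lambda^5}$.
If one of the cells is an echo, we have (a). If one of the peaks is not $e^{-3J}s'$-high, its pulse has $\Lambda'\le-H+\lambda^3$, and we have (b).
In the remaining situation we call the latest peak the successor of $z$, and repeat the construction from there.

We may thus assume that this can be done $\lfloor\omega^{-2}/s_1\rfloor$ times, starting from the origin. We keep only those repetitions which share
the most frequent case and value of $s'$, and in case II we discard the successors. This leaves $n\ge\omega^{-C}/s'$ pulses whose windows
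have disjoint time intervals. The center of each lies outside the free sets $\Pa(\cdot,H^3;\cdot,\cdot)$ of the earlier ones. So the particles in ($*$)
avoid the balls that define the masses of later pulses. By (\ref{add}), these masses add up to at most $2m$. The lighter half of the pulses
forms a step with errors at most $C\lambda$, which is of type (c).
\qed

\subsection{Steps from echoes}
In the next three lemmata, $(0,1,0)$ is any echo arising in our construction, normalized, and $m$ is its mass. By (\ref{G}), $G(0,1,1)\le Cm$.

\begin{lem}\label{open}
Let $z\in Q(0,\frac23)$ be a visit, $e^{-\ell/4}\le r\le e^{-J}$ and $t'\in[t_z+r^2,t_z+2r^2]$. Then there is a cell with window in $Q(z,r)$, scale at least
$\omega^{-9}r$ and mass at most $e^{H^8}r^2G(x_z,t',r)$.
\end{lem}
\proof
Let $r_1:=\omega^{-5}r$ and $\rho:=e^{-4J}$. If $W(z,r_1)>W(z,\rho r_1)+20J$, then Lemma \ref{alt} gives a visit in $Q(z,\omega^3r_1)$ at which
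$W(\cdot,\rho r_1)$ is larger by $1$. This can be repeated at most $C\ell$ times. The last visit, with the scale $\omega^{-3}r_1$, is a peak of weight
$e^{CH^7}r^2G(x_z,t',r)$. Apply Lemma \ref{peak}.
\qed

Let $\ell_1:=\eps\ell$, where the constant $\eps\in(0,\frac1{20})$ will be fixed below. Our first step from an echo may lose a great deal of mass.

\begin{lem}\label{first}
There is a step consisting of echoes with
\[
 j\ge\tfrac12\ell_1,\qquad \pi\le e^{-j+o(\ell)},\qquad \ln\frac{m'}m\le N_0\ell_1-j+o(\ell),
\]
where $N_0$ does not depend on $\eps$. Their centers lie within $o(1)$ of $\B_{1/2}\times\{0\}$.
\end{lem}
\proof
Let $\delta:=e^{-\ell_1}$. Suppose that $\B_{1/2}\times I$ is free for some interval $I\subset[\frac\delta2,\delta]$ of length $\delta^2$. By Lemma \ref{har}, $\B_{1/2}$ has
mass at most $e^{C\ell_1}m$ at some time in the second half of $I$. We then apply (F1), Lemma \ref{exit} and Lemma \ref{peak}.

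Otherwise there are $c/\delta$ visits in $\B_{1/2}\times[\frac\delta2,\delta]$ whose times are separated by $3\delta^2$. We apply Lemma \ref{open} to each, with $r=\delta$.
Here $G\le e^{C\ell_1}m$ by Lemma \ref{har}. In both cases we use the uniform distribution and finish with Lemma \ref{ff}.
\qed

On the other hand, sufficiently many well distributed visits lead to a gain. The reason is that each visit comes with a long exit path.

\begin{lem}\label{jump}
Let $e^{-\ell/7}\le s\le e^{-\ell_1/2}$. Let $\pi$ be a probability distribution on visits $z_i$ within $o(1)$ of $\B_{1/2}\times\{0\}$, whose times are separated
by $10s^2$. Suppose that
\begin{equation}\label{frost}
 \pi\{i:t_{z_i}\in I\}\le s^{-p}\sqrt{|I|}\qquad\mbox{for all intervals $I$ with }|I|\ge s^2 .
\end{equation}
Then for a set of indices $i$ of probability at least $\frac12$, there is a cell of scale between $\omega^{-9}s$ and $s$ and of mass at most $e^{o(\ell)}sm$,
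with window in $\B(x_{z_i},\frac3\ell)\times[t_{z_i}-3s^2,t_{z_i}+3s^2]$.
\end{lem}
\proof
By Lemma \ref{har}, $\B_1$ has mass at most $e^{C\ell}m$ at some time in $[t_{z_i},t_{z_i}+s^2]$. We fix $K$ so large that this is below $\frac\mu2$.
By (F1) and (F3), for $1\le k\le\ell^{-3}/s$ there is a visit $z_{ik}=(x_{ik},t_{ik})$ with
\[
 k\ell^2s\le|x_{ik}-x_{z_i}|\le(k+1)\ell^2s,\qquad |t_{ik}-t_{z_i}|\le2s^2 .
\]
Choose $i$ according to $\pi$, and $k$ uniformly. For $r\ge s$, (\ref{frost}) shows that a given point lies in $Q^-((x_{ik},t_{ik}+2s^2),r)$ with probability at most
$C\ell^3s^{-p}r^2$. By Lemma \ref{wh}, the integral of $g+g\Q$ over $\B_1\times[-\frac12,\frac12]$ is at most $Cm^p$. So Lemma \ref{pot} bounds the expected
mean of $g$ over $Q^-((x_{ik},t_{ik}+2s^2),s)$ by $C\ell^5s^{-p}m^p$.

By Markov's inequality, for a set of $i$ of probability at least $\frac12$ there are $k$ and $t'\in[t_{ik}+s^2,t_{ik}+2s^2]$ with $G(x_{ik},t',s)\le\ell^Cm/s$.
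Apply Lemma \ref{open}.
\qed

\noindent{\sc Proof} of Lemma \ref{LA}.\quad
Let $P(\theta,N)$ be the statement that from each echo there is a step as in Lemma \ref{first}, but with
\[
 \ln\frac{m'}m\le\min\{\theta j,\ N\ell_1-j\}+o(\ell).
\]
That lemma gives $P(2N_0,N_0)$. We claim that if $\theta\ge0$ and $n:=\lceil10N/p\rceil$, then
\begin{equation}\label{inc}
 P(\theta,N)\quad\Longrightarrow\quad P\big(\theta-\tfrac p4,\ nN\big).
\end{equation}
Compose $n$ steps given by $P(\theta,N)$, and let $j_1,\dots,j_n$ be their depths. Condition on the most likely values of the integer parts of these depths.
By (\ref{floor}), this changes probabilities by a factor of at most $\ell^n=e^{o(\ell)}$. Up to bounded errors, the $j_i$ and $j:=\sum j_i$ are now constant.

Suppose that some $j_i\ge\frac p2j$. Then $j_i\ge2N\ell_1$, so this step changes $\ln m$ by at most $-\frac12j_i+o(\ell)$. The total change is at most
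$(\theta-\frac p4)j+o(\ell)$, as required.

Otherwise all $j_i<\frac p2j$. The echoes of the $i$th generation have scales comparable to $s_i:=e^{-j_1-\dots-j_i}$, probabilities at most $e^{o(\ell)}s_i$, and
disjoint time intervals. If $s_{i+1}\le\sqrt{|I|}\le s_i$, the final centers therefore lie in $I$ with probability at most
\[
 e^{o(\ell)}s_i\le e^{pj/2+o(\ell)}\sqrt{|I|}.
\]
So Lemma \ref{jump} applies, with $s$ a small constant multiple of $e^{-j}$. Followed by Lemma \ref{ff}, it gives a step with errors $o(\ell)$.
This proves (\ref{inc}).

After a number of applications of (\ref{inc}) that does not depend on $\eps$ or $\lambda$, we arrive at $P(\theta_*,N_*)$ with $\theta_*<0$. We choose
$\eps:=\frac1{21N_*}$. The errors accumulated anywhere in this construction are then at most $N_*\ell_1+o(\ell)\le\frac\ell{10}$, as promised.
Applied to the initial echo, $P(\theta_*,N_*)$ yields an echo of mass at most $e^{\theta_*\ell_1/2+o(\ell)}m_0<e^{-H^8}m_0$. This contradicts our assumption.
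\qed

\section{Descent from a light pulse}\label{s8}
A pulse may be followed through arbitrarily many scales without meeting an echo. We show that mass is lost along the way only
if there are so many distant concentrations that one of them gives a light cell.

\begin{lem}\label{LB}
The window of a light pulse contains the window of a cell of at most half its scale which is light for some parameter $\lambda'\ge\lambda$.
\end{lem}
\proof
{\em Step 1: A chain of pulses.} Let $m:=e^{-K\ell}$. Starting from the given pulse, we construct pulses $(z_i,s_i,\Lambda_i)$ of masses $m_i$, for the thresholds
$e^{-\ell}s_i^{-2}$, with $s_i^2U(z_i)\ge e^{-3\ell}$. Suppose that $m_i\le10m$, and normalize the $i$th pulse. We may assume that
$\Pa(0,H^3;e^{-5J},\frac12)$ is free, since otherwise Lemma \ref{echo} gives a light echo. By Lemma \ref{ret},
\begin{equation}\label{b1}
 \int_{\B_{3Hr}}U(\cdot,r^2)\le2m_i\qquad\mbox{for }e^{-2J}\le r\le e^{-J}.
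\end{equation}
For one of the two values $r\in\{e^{-2J},\omega^{20}e^{-2J}\}$ we have $W(0,\omega^{20}r)\le W(0,r)+\frac H2$. Apply Lemma \ref{alt} with $\rho=e^{-3J}$.
Its second alternative contradicts (\ref{b1}) and $U(0)\ge e^{-3\ell}$. Let $z_{i+1}$ be the point given by the first, and put $s_{i+1}:=\omega^{10}r$ and
$\Lambda_{i+1}:=W(0,\omega^{20}r)$. This is a pulse with $m_{i+1}\le2m_i$ and $\Lambda_{i+1}\ge\Lambda_i-H$.

As $U$ is bounded, the chain must end, so $m_k>10m$ for some $k\ge2$. Take $z_k$ as the origin, and write $\alpha:=|x|/\sqrt t$.
Since $z_k\in Q(z_i,2\omega^{-7}s_{i+1})$ for $i<k$, the construction gives
\begin{align}
 &tU<e^{-\ell}&&\mbox{if }\alpha\le H^2\mbox{ and }s_k^2/\omega\le t\le s_1^2,\label{b2}\\
 &W(0,r')\le W(0,r)+H\big(2+\ln\tfrac{r'}r\big)&&\mbox{if }s_k/\omega\le r\le r'\le s_0.\label{b3}
\end{align}
The mass in $\{\alpha\le H\}$ exceeds $10m$ at time $s_k^2$. By (\ref{b1}) it is at most $2m$ at time $s_1^2$.

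{\em Step 2: A corridor.} Let $\lambda(n):=\max\{\lambda,3\ln n\}$ and $\Sigma:=\{tU\ge\exp(-\lambda(\alpha)^{100})\}$. Let $t_j:=\Theta^{-j}s_1^2$, where
$\Theta\in[\Theta_0,\Theta_0^2]$ with $\Theta_0:=(32/A)^{1/c_0}$ is chosen so that $t_{j_1}=s_k^2$ for some integer $j_1$. For $1\le j\le j_1+1$ put
\[
 a_j:=\frac1\Theta\inf\big\{\alpha(z):z\in\Sigma,\ \tfrac12t_j\le t_z\le t_{j-1}\big\},\qquad
 n_j:=\min\Big\{H+j,\ \min_i2^{|i-j|}a_i\Big\},
\]
and let $n_0:=H$. By (\ref{b2}), $a_j\ge H^2/\Theta$. Thus $n_j\ge H$, and consecutive $n_j$ differ by a factor of at most $2$.

On time intervals comparable to $t_j$ we use the parameter $\lambda':=\lambda(n_j)$, with the corresponding $J',H',\ell',\omega'$. Because $n_j\le H+j$, these
scales are much smaller than both $e^{-10\ell'}$ and $s_0/\omega'$. By (\ref{b3}) and (\ref{low}), (A1) holds after normalization, with $\rho=e^{-10J'}$,
$h=\lambda'^{12}$ and $d=0$. Also (A2) holds for all barriers comparable to $n_j^2$, since $\lambda(cn_j)=(1+o(1))\lambda'$.

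Apply Lemma \ref{conf} at the scale $\sqrt{t_{j-1}}$, with $\tau=\frac1{2\Theta}$ and $\beta=\frac A4n_j^2t^{-c_0}$. It shows that, except with probability
$\eps_j:=e^{-cn_j^2}$, a particle with $\alpha\le n_j$ at time $t_j$ satisfies
\begin{equation}\label{cor}
 \alpha\le\tfrac12\Theta n_j\ \mbox{ on }[t_j,t_{j-1}],\qquad \alpha\le n_{j-1}\ \mbox{ at time }t_{j-1}.
\end{equation}
The masses found in Step 1 force $\sum_{j\le j_1}\eps_j>\frac12$. Choose $j_*\le j_1$ with $\frac14\le\sum_{j\le j_*}\eps_j\le\frac12$.

{\em Step 3: Contacts.} Call $i$ a contact if $n_i=a_i$. Each $n_j$ equals $H+j$, or $2^{|i-j|}n_i$ for some contact $i$. The indices $j\le j_*$ of the first kind,
and those with $i>j_*$, contribute $o(1)$ to the last sum. Hence the sum of $\eps_i$ over all contacts $i\le j_*$ is at least $c$.

Let $q$ be a large constant. Each contact satisfies $i>q$, because $a_i\ge H^2/\Theta$. For a contact $i\le j_*$, apply Lemma \ref{touch} at the scale
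$\sqrt{t_{i-q}}$, with $\lambda'=\lambda(n_i)$, $\tau=\frac14\Theta^{-q}$ and $\beta_1=An_{i-q}^2t^{-c_0}$. Its hypotheses hold for the following reasons.
All relevant points of $\Sigma$ have $\alpha\ge cn_i$, and the late ones have $\alpha\ge\frac12\Theta n_{i-q}$. At the point which realizes $a_i$, (\ref{Z}) gives
\[
 Z\le3\Theta^2n_i^2<A4^{-q}\Theta^{c_0(q-1)}n_i^2\le\beta_1 .
\]
We obtain a ball $E_i$, at a time in $[\frac14t_i,t_{i-q}]$, and a peak of weight $e^{C\lambda'^3}\int_{E_i}U$. With probability at least $\frac14$, a particle
from $E_i$ obeys (\ref{cor}) for all $j\le i-q$.

The center of $E_i$ belonged to $\Sigma$ at an earlier time, smaller by a factor of at most $\frac54$. Hence $E_i$ lies outside the corridor (\ref{cor}).
We restrict $i$ to a residue class modulo $q+3$ on which still $\sum\eps_i\ge c$. Then (\ref{add}) gives $\sum\int_{E_i}U\le8m$, and so
$\int_{E_i}U\le Ce^{-cn_i^2}m$ for some $i$.

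Apply Lemma \ref{peak} to the corresponding peak $(z,s)$, with $\kappa=e^{-\ell'}s^{-2}$. Since $z\in\Sigma$ and $\alpha(z)\le Cn_i$, we have
$s^2U(z)\ge e^{-3\ell'}$. If $\lambda'=\lambda$, the resulting cell is light because $n_i\ge H$. If $\lambda'>\lambda$, it is light because $n_i=e^{\lambda'/3}$.
\qed

\begin{lem}\label{none}
There is no light cell with window in $\{t\ge\frac34T\}$, for any $\lambda\ge\lambda_0$.
\end{lem}
\proof
Otherwise Lemma \ref{LA} and Lemma \ref{LB} give light cells with nested windows and scales $s\to0$. Each satisfies
$s^2\max U\ge e^{-3\ell}$ and $cs^2\min U\le e^{-9\ell}$. Together these bound $\ell$ from above, and then the first bounds $s$ from below.
\qed

\section{Boundedness. Proof of Theorem \ref{t1} and Theorem \ref{t2}}
It remains to find a light cell near a very large maximum of $U$.

\medskip\noindent{\sc Proof} of Theorem \ref{t3}.\quad
Fix a large $\lambda\ge\lambda_0$, and let $\eta:=e^{-(K+1)\ell}$. After decreasing $T$, we may assume that $e^{-1/t}U$ attains its maximum at $(x_*,T)$.
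Suppose that this maximum is very large. Then so is $L:=\ln U(x_*,T)$, and $T\ge\frac1L$. We apply Lemma \ref{mass} i) with $r=e^{-0.45L}$, $h=L$ and a large
constant $R$. It shows that $\B(x_*,r)$ has mass at least $c_*=c_*(\Omega,D,\chi)>0$ at some time in $[T-r^2,T]$.

{\em Step 1: Choice of a scale.} The number of disjoint intervals $[\frac{j_0}2,2j_0]$ with $\sqrt L\le j_0\le\frac L{10}$ tends to infinity with $L$.
So for one such integer $j_0$, the set $\{e^{-2j_0}\le|x-x_*|\le e^{-j_0/2}\}$ has mass at most $\eta$ at time $T$.
Let $a_j$ be the logarithm of the integral of $V(\cdot,T)$ over $\{e^{-j}\le|x-x_*|\le e^{1-j}\}$, and let $j$ maximize $a_j-10|j-j_0|$.
As $a_j\le\ln M$ and $a_{j_0}\ge-2j_0-C$, we have $|j-j_0|\le\frac{j_0}4$. After normalizing $((x_*,T),e^{-j},a_j)$, we have at time $0$
\begin{equation}\label{f1}
 \int_{1\le|x|\le e}V=1,\qquad \int_{r\le|x|\le er}V\le C(r^{10}+r^{-10}),\qquad \int_{e^{-\ell}\le|x|\le e^\ell}U\le\eta .
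\end{equation}
Moreover, $\B_1$ has mass at least $c_*$ at some time in $[-e^{-\ell},0]$. By Lemma \ref{peak} and Lemma \ref{none},
\begin{equation}\label{f2}
 \mbox{there is no peak $(z,s)$ of weight $e^{CJ}\eta$ with $z\in Q(0,\omega^4)$, $s\le1$ and $s^2U(z)\ge e^{-3\ell}$.}
\end{equation}

{\em Step 2: The annulus near time $0$.} Call $(x,r)$ {\em active} if $r^2U\ge e^{-\ell}$ somewhere in $Q((x,0),r)$, and let
$S(x,r):=W((x,0),r)-10\ln r$. We claim that
\begin{equation}\label{f3}
 S(x,r)<J\qquad\mbox{for all active pairs with }\tfrac12\le|x|\le4\mbox{ and }r\le e^{-J}.
\end{equation}
Suppose not. As long as possible, pass to an active pair $(x',r')$ with $|x'-x|\le\omega^4r$, $r'\le\omega^4r$ and $S(x',r')\ge S(x,r)+1$.
By (\ref{f1}), $W\le C$ for small cylinders with $\frac14\le|x|\le5$, so that $r\le Ce^{-S/10}$. Hence the centers move by $o(1)$ in total.
The process ends, because the radii of active pairs are bounded from below.

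The last pair satisfies $W((x,0),\omega^4r)\le W((x,0),r)+41\lambda$. Apply Lemma \ref{alt} with $\rho=e^{-10J}$. Its second alternative contradicts
activity and (\ref{f1}), so we get a point $z'$ as in the first. Let $r':=e^{-5J}r$. If $t_{z'}\ge-\frac12r'^2$, then $(x_{z'},r')$ is active and
increases $S$ by at least $10J-C\lambda$, which is impossible. Otherwise $(z',\omega^{-4}r')$ is a peak of weight $e^{CJ}\eta$, as is seen by applying (\ref{G})
to $\B(x_{z'},r')$ at time $0$. This contradicts (\ref{f2}) and proves (\ref{f3}).

{\em Step 3: A lower bound for $V$.} Let $r_1:=e^{-2J}$. By (\ref{f1}), there is $x_1$ with $1\le|x_1|\le e$ and $W((x_1,0),r_1)\ge-4J-C$.
Apply Lemma \ref{alt} there, with $\rho=1$. In its first alternative $(x_1,\omega^3r_1)$ would violate (\ref{f3}). So $V\ge c$ in $\B(x_1,r_1)$ at time $-r_1^2$.

Heat located in $\B_{2\omega^4}$ at a time in $[-2\omega^8,-\frac12r_1^2]$ sends a fixed fraction into $\{r_1\le|x|\le3\omega^4\}$ at time $0$.
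By (\ref{f1}), therefore, $\int_{\B_{2\omega^4}}V\le e^{CJ}$ at all those times. We apply Lemma \ref{alt} once more, now with final time $-r_1^2$, at
$z=(x_1,-r_1^2)$, with $r=1$ and $\rho=e^{-10J}$. A point $z'$ as in its first alternative would make $(z',e^{-3J})$ a peak of weight $e^{CJ}\eta$.
To see this, use a ball of radius $r_1$ at time $0$ which lies in $\{|x|\ge r_1\}$, within distance $Cr_1$ of $x_{z'}$.
By (\ref{f2}) the second alternative holds, and consequently
\begin{equation}\label{f4}
 V\ge e^{-5J}\qquad\mbox{in }\B_5\times[-1,0].
\end{equation}

{\em Step 4: Conclusion.} By (\ref{f4}), $S(x,e^{-J})\ge J$ whenever $\frac12\le|x|\le4$. So (\ref{f3}) gives $U\le e^{-\ell+2J}$ in this annulus for
$t\ge-e^{-2J}$. By Lemma \ref{dec} iii), $|\nabla w|\le e^{2J}$ for $1\le|x|\le2$ and $t\ge-\frac12e^{-2J}$. Testing the equation for $U$ with a cut-off
function for $\B_1$ in $\B_2$, we see that $\B_2$ has mass at least $\frac12c_*$ throughout $I:=[-\frac12e^{-2J},-\frac14e^{-2J}]$.

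On the other hand, cover $\B_2$ by $Ce^{2J}$ balls of radius $e^{-J}$. Use Lemma \ref{har} to compare each of them with a nearby ball in
$\{|x|\ge e^{-J}\}$ at time $0$. By (\ref{G}), (\ref{f1}) and (\ref{f4}), $\B_2$ has mass at most $e^{CJ}\eta<\frac12c_*$ at some time in $I$.
This contradiction proves the theorem.
\qed

\noindent{\sc Proof} of Theorem \ref{t1}.\quad
Standard local theory (\cite{amann}; see also \cite{freitag} and \cite[Lemma 2.1]{lixiang}) gives a unique classical solution on a maximal interval
$[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u\|_{L^\infty}+\|v\|_{W^{1,q}}+\|\frac1v\|_{L^\infty}$ is unbounded for each $q>2$.
We have $v\ge e^{-t}\min v_0$ and
\begin{equation}\label{l1}
 \frac d{dt}\io(2u+v)=-\io uv-\io v+\io(2B_1+B_2).
\end{equation}
Let $t_0>0$, and suppose that $v\ge v_*>0$ on an interval $[t_0,t_0+T]\subset(0,T_{\max})$ with $T\le1$. Put $V:=e^{t-t_0}v/v_*$ and $f:=u+B_2/v$.
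Let $U$ solve the linear Neumann problem for the first equation in (\ref{sys}), with $b=B_1$ and $U(\cdot,t_0)=u(\cdot,t_0)+1$. Then $u\le U$ by comparison.
So Theorem \ref{t3} gives
\begin{equation}\label{l2}
 \|u(\cdot,t)\|_{L^\infty(\Omega)}\le C(\Omega,D,\chi,M)\,e^{1/(t-t_0)}\qquad\mbox{for }t\in(t_0,t_0+T],
\end{equation}
where $M$ depends only on $|\Omega|$, $v_*$, and bounds for $B_1$, $B_2$ and $\io(u+v)$ on this interval.

If $T_{\max}$ were finite, (\ref{l1}) and (\ref{l2}) would show that $u$ is bounded. The equation for $v$ is then linear with bounded coefficients,
so $v$ stays bounded in $W^{1,q}(\Omega)$. This is a contradiction.
\qed

\noindent{\sc Proof} of Theorem \ref{t2}.\quad
As in \cite[Section 2]{rw}, positivity of the heat kernel gives $v(\cdot,t)\ge c\int_{t-2}^{t-1}\io B_2$ for $t\ge2$. So $v\ge v_*$ for large $t$, with
$v_*>0$ independent of the initial data. By (\ref{l1}), $\io(u+v)$ is then eventually bounded by a constant independent of the initial data.
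The same follows for $\|u(\cdot,t)\|_{L^\infty(\Omega)}$ from (\ref{l2}) with $t_0=t-1$. It follows for $\|v(\cdot,t)\|_{W^{1,q}(\Omega)}$ from the smoothing
estimates for the linear equation for $v$ on $[t-1,t]$. On bounded time intervals both norms are bounded by Theorem \ref{t1}.
\qed

\end{document}
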